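\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title{Computable drift conditions and truncation error bounds for multidimensional block-structured Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markov chains with a $d$-dimensional level and a finite phase whose transitions are homogeneous away from the faces of the orthant. Error bounds for truncations of such chains take a drift function as input, and it is undecidable whether the chain is stable. We prove that a drift function can nevertheless be computed whenever stability is robust, in every dimension and without monotonicity. The stability margin of a chain is the least average displacement per step that can drive it to infinity. Our main theorem shows that this margin equals, up to any given error, the value of a finite linear program of explicit size, and that a solution of the program yields a drift function on the whole state space. Hence a single algorithm computes the stationary distribution, with a guaranteed total variation error, of every irreducible chain with a positive margin. Heavy-tailed jumps are allowed. No such algorithm exists if only positive recurrence is assumed. The margin is positive for priority networks with a stable fluid model, and for block-monotone chains strictly inside their stability region.
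\end{abstract}

\section{Introduction}

The subject of this paper is the computation, with a guaranteed error, of the stationary distributions of infinite block-structured Markov chains. The level of the chain is a vector of $d$ nonnegative integers and the phase takes finitely many values. The case $d=1$ contains the GI/G/1-type chains. Larger $d$ gives reflected random walks in the orthant, multidimensional quasi-birth-and-death processes, and many queueing networks.

The standard method is to truncate the state space and augment the resulting matrix. Tweedie \cite{Tweedie} bounded the error for monotone chains under a geometric drift condition, and Masuyama \cite{M15} treated block-monotone chains. Our starting point is Masuyama's paper \cite{M16}, which covers block-monotone chains under the subgeometric drift condition of Douc et al.\ \cite{Douc}. Later bounds dispense with monotonicity \cite{M17,LiuLi,IG,GZ}; see also the review \cite{Kuntz}. All of these bounds require the user to supply a drift function or a moment bound. This is the hard step. The longest section of \cite{M16} is spent constructing such a function for $d=1$.

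In higher dimensions, drift functions have been constructed for low-dimensional walks and under additional structural conditions \cite{FMM,Ozawa}. Br\'azdil et al.\ \cite{Brazdil} approximate long-run frequencies for probabilistic systems with two counters. Linear programs that search among quadratic or piecewise linear functions \cite{KM,BGT,DM} give, in general, only sufficient conditions for stability. The fluid method \cite{Dai} reduces the problem to the stability of a deterministic system, which must then be proved separately, and it does not capture all stable networks \cite{Bramson}. Converse theorems such as \cite{DW} produce a drift function once that stability is known. There is a reason for this state of affairs. Gamarnik \cite{G02} proved that the stability of homogeneous random walks in the orthant is undecidable. He also proved that exact questions about stationary probabilities remain undecidable when a drift function is given \cite{G07}.

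We show that the obstruction is confined to chains whose stability is infinitely fragile. We attach to each chain a \emph{stability margin} $\delta^*\ge0$. It is the best drift that a 1-Lipschitz function can have at infinity, and also the least average effort with which an adversary can destabilize the chain. For a single queue it is the spare capacity. Our results are as follows.
\begin{enumerate}
\item[(a)] For every $d$ and every $\eta>0$, the margin is within $\eta$ of the value of a finite linear program on a truncated state space. The truncation level depends only on $d$, $\eta$ and the range of the transitions. A solution of the program gives a drift function for the infinite chain (Theorem~\ref{thm:main}).
\item[(b)] If $\delta^*>0$, a convergent truncation error bound can be computed from the transition probabilities alone. The jumps need only have finite means (Theorem~\ref{thm:error}).
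\item[(c)] The condition $\delta^*>0$ in (b) cannot be weakened to positive recurrence (Theorem~\ref{thm:no}).
\item[(d)] The margin is positive whenever the fluid model is stable, and throughout the interior of the stability region of a block-monotone system (Propositions~\ref{prop:fluid} and \ref{prop:mono}).
\end{enumerate}
To our knowledge, no test valid in all dimensions was known to succeed on every robustly stable chain. The situation resembles that of the joint spectral radius, which can be approximated although the boundedness of matrix products is undecidable \cite{BT}.

The difficulty in (a) is that the coordinates of a state can have arbitrarily different orders of magnitude, so that no finite box looks like the whole orthant. We overcome it by shortening the gaps between these orders of magnitude in a way that preserves the increments of a Lipschitz function. The construction averages over randomly shifted thresholds. That device is borrowed from approximation algorithms \cite{HM} and from Lipschitz extension \cite{LN}, and is applied here on a logarithmic scale.

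The paper has five further sections. Section~\ref{sec:prelim} defines the margin and explains its meaning. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:ext} extends it to unbounded jumps and derives the error bounds. Section~\ref{sec:app} treats queueing networks, and Section~\ref{sec:end} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $\bbF=\bbZ_+^d\times\bbD$, where $d\ge1$ and $\bbD$ is finite. We write states as $z=(x,j)$ and fix $o=(0,j_0)$. For $I\subset\{1,\dots,d\}$, let $x_I$ be the vector of the coordinates of $x$ in $I$. Put $x\wedge L=(\min(x_i,L))_i$. We use the metric
\[
\rho\bigl((x,j),(y,k)\bigr)=|x-y|_1+1(j\ne k),
\]
and the word Lipschitz always refers to $\rho$. Let $Z_t=(X_t,J_t)$ be a Markov chain on $\bbF$ with transition matrix $P$. We assume throughout that
\[
B:=\sup_{z}\sum_{w}P(z,w)\rho(z,w)<\infty .
\]

\begin{definition}
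The matrix $P$ has \emph{range} $L\ge1$, where $L$ is an integer, if from every state $(x,j)$ we have $|X_1-x|_1\le L$ and the law of $(X_1-x,J_1)$ depends only on $(x\wedge L,j)$.
\end{definition}

Such a matrix is specified by finitely many numbers. The class contains the constrained random walks of \cite{G02,G07}. We assume no monotonicity, aperiodicity or irreducibility of the phases.

\begin{definition}\label{def:margin}
The \emph{stability margin} $\delta^*=\delta^*(P)$ is the supremum of the numbers $\delta>0$ for which there is a 1-Lipschitz function $v$ on $\bbF$ that tends to infinity with $|x|_\infty$ and satisfies
\begin{equation}\label{eq:foster}
Pv\le v-\delta\qquad\text{outside a finite set}.
\end{equation}
If there is no such number, then $\delta^*=0$.
\end{definition}

An irreducible chain with $\delta^*>0$ is positive recurrent, by Foster's criterion. For two transition matrices let
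\[
\dist(P,P')=\sup\{|Pf(z)-P'f(z)|:\ z\in\bbF,\ f\text{ is 1-Lipschitz}\}.
\]
It is immediate that
\begin{equation}\label{eq:cont}
|\delta^*(P)-\delta^*(P')|\le\dist(P,P').
\end{equation}

The margin has a meaning that does not mention drift functions. A \emph{disturbance} is a rule, possibly randomized and dependent on the past, that at each time $t\ge0$ replaces a state $Z_t^-$ by a state $Z_t$. Here $Z_0^-=o$, and $Z_{t+1}^-$ is drawn from $P(Z_t,\cdot)$. The cost at time $t$ is $c_t=\rho(Z_t^-,Z_t)$, and the \emph{effort} is
\[
\liminf_{t\to\infty}\frac1t\sum_{s<t}\EE c_s .
\]
The disturbance is \emph{destabilizing} if $|X_t|_\infty\ge r_t$ for some deterministic sequence $r_t\to\infty$.

\begin{proposition}\label{prop:effort}
The margin $\delta^*$ is the minimum effort of a destabilizing disturbance.
\end{proposition}

\begin{proof}
Let $v$ satisfy Definition~\ref{def:margin}. Under a destabilizing disturbance of finite effort, $\EE v(Z_{t+1})\le\EE v(Z_t)-\delta+\EE c_{t+1}$ for all large $t$. Since $v$ is bounded below, the effort is at least $\delta$, and hence at least $\delta^*$.

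For the converse we use the vanishing discount method. Let $\Gamma_R(t)$ be the infimum of $\sum_{s<t}\EE c_s$ over the disturbances that keep $|X_s|_\infty\ge R$ for $s<t$. We claim that
\begin{equation}\label{eq:gamma}
\liminf_{t\to\infty}\Gamma_R(t)/t\le\delta^*\qquad\text{for every }R\ge1.
\end{equation}
Otherwise $\Gamma_R(t)\ge\delta t-K$ for all $t$, with some $\delta>\delta^*$ and some $K$. For $\gamma\in(0,1)$, let $w_\gamma(z)$ be the infimum of $\sum_s\gamma^s\EE c_s$ over the disturbances that start from $Z_0^-=z$ and keep $|X_s|_\infty\ge R$ forever. This function is 1-Lipschitz and takes values in $[0,R/(1-\gamma)]$. Summation by parts gives $w_\gamma(o)\ge\delta/(1-\gamma)-K$.

If $|x|_\infty\ge R$, the disturbance may do nothing at time zero, so $w_\gamma(z)\le\gamma Pw_\gamma(z)$. Thus $\sup w_\gamma$ is attained where $|x|_\infty<R$. It follows that $u_\gamma=w_\gamma(o)-w_\gamma$ satisfies $u_\gamma\ge-dR-1$ everywhere, and
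\[
Pu_\gamma(z)-u_\gamma(z)\le-(1-\gamma)w_\gamma(z)\qquad\text{if }|x|_\infty\ge R .
\]
Let $u$ be a pointwise limit of $u_\gamma$ along a sequence $\gamma\to1$. By dominated convergence, $Pu\le u-\delta$ where $|x|_\infty\ge R$. For small $\theta>0$, the function $(u+\theta|x|_\infty)/(1+\theta)$ satisfies Definition~\ref{def:margin} with the constant $(\delta-\theta B)/(1+\theta)>\delta^*$. This contradiction proves \eqref{eq:gamma}.

Now choose times $0=t_1<t_2<\cdots$ inductively. At time $t_k$, move the state to $o$, at a finite expected cost, and at once begin a nearly optimal disturbance for $\Gamma_k(t_{k+1}-t_k)$. By \eqref{eq:gamma}, $t_{k+1}$ can be chosen so that the total expected cost before $t_{k+1}$ is at most $(\delta^*+1/k)t_{k+1}$. The resulting disturbance is destabilizing and has effort at most $\delta^*$.
\end{proof}

\section{Main result}\label{sec:main}

In this section $P$ has range $L$. For integers $1\le R\le N$, let
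\[
\bbA(R,N)=\{(x,j)\in\bbF:\ R\le|x|_\infty\le N\}.
\]
Let $\delta(R,N)$ be the value of the following finite linear program. Its variables are $\delta$ and the numbers $u(x,j)$ with $|x|_\infty\le N+L$.
\begin{equation}\label{eq:LP}
\begin{array}{ll}
\text{Maximize}&\delta\\
\text{subject to}&u\text{ is 1-Lipschitz},\quad u(o)=0,\\
&u\ge0\ \text{ and }\ Pu-u\le-\delta\ \text{ on }\bbA(R,N).
\end{array}
\end{equation}
Clearly $0\le\delta(R,N)\le L+1$. We regard a feasible $u$ as a 1-Lipschitz function on all of $\bbF$ by putting $u(x,j)=u(x\wedge(N+L),j)$.

We shall construct from $u$ a function $V$ whose increments at any distant state are close to averages of increments of $u$ inside $\bbA(R,N)$. To do so we group the coordinates by order of magnitude and rescale each group into a fixed window. We then multiply the contribution of each group to $u$ by the scale factor of that group, which preserves the gradient.

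Fix integers
\[
G\ge L+2,\qquad M=G^G,\qquad H\ge M^2 ,
\]
and note that $M\ge G(L+1)$ and $\log M\ge G\ge3$. Let $u$ be any 1-Lipschitz function on $\bbF$ with $u(o)=0$. Extend it to $\bbR_+^d\times\bbD$ by multilinear interpolation. The extension is again 1-Lipschitz.

Let $\omega$ be uniform on $[0,1)$, and define the \emph{thresholds}
\[
\beta_l=M^{l+\omega},\qquad l=1,2,\dots .
\]
For $0<a\le a'$, we have
\begin{equation}\label{eq:prob}
\PP\bigl(\text{some threshold lies in }(a,a']\bigr)\le\frac{\log(a'/a)}{\log M}.
\end{equation}
Given $\omega$ and $x$, call coordinate $i$ \emph{small} if $x_i<\beta_1$, and say that it has \emph{rank} $l$ if $\beta_l\le x_i<\beta_{l+1}$. Let $l_1>\dots>l_m$ be the ranks that occur, so that $0\le m\le d$. Let $C_k$ be the set of coordinates of rank $l_k$, and $C_0$ the set of small coordinates. For $1\le k\le m$ put
\[
b_k=HM^{d-k},\qquad s_k=\beta_{l_k}/b_k .
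\]
The rescaled level $\hat x$ and the random vector $W$ are defined by
\[
(\hat x_i,W_i)=
\begin{cases}
(x_i/s_k,\ b_kU_i),&i\in C_k,\ k\ge1,\\
(x_i,\ 0),&i\in C_0,
\end{cases}
\]
where the $U_i$ are uniform on $[0,1]$ and independent of each other and of $\omega$. Thus $b_k\le\hat x_i<Mb_k$ and $\hat x_i+W_i\le2\hat x_i$ for $i\in C_k$, $k\ge1$.

Let $\Pi_k$ set to zero all coordinates outside $C_1\cup\dots\cup C_k$. With $\EE_U$ denoting expectation over the $U_i$, put
\[
f_k(y)=\EE_U\,u\bigl(\Pi_k(y+W),j_0\bigr),\qquad f_*(y,j)=\EE_U\,u(y+W,j).
\]
In particular $f_0=0$. Finally, define
\begin{equation}\label{eq:V}
V_\omega(x,j)=\sum_{k=1}^m s_k\{f_k(\hat x)-f_{k-1}(\hat x)\}+f_*(\hat x,j)-f_m(\hat x),
\qquad V=\int_0^1V_\omega\,d\omega .
\end{equation}
Then $V(o)=0$. Since $u$ is 1-Lipschitz,
\begin{equation}\label{eq:terms}
s_k|f_k(\hat x)-f_{k-1}(\hat x)|\le2|x_{C_k}|_1,\qquad
|f_*(\hat x,j)-f_m(\hat x)|\le|x_{C_0}|_1+1 .
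\end{equation}
Let $Y=\hat x+W$. This vector is random through $\omega$ and the $U_i$, and its law depends only on $x$.

We prove two lemmas about $V$ and then state the theorem.

\begin{lemma}\label{lem:inc}
Let $z=(x,j)$ and $z'=(x+\xi,j')$ be states with $|\xi|_1\le L$. Then
\[
\Bigl|V(z')-V(z)-\EE\bigl[u(Y+\xi,j')-u(Y,j)\bigr]\Bigr|\le\frac{34d^2}{G}|\xi|_1 .
\]
\end{lemma}

\begin{proof}
Write $x'=x+\xi$. For fixed $\omega$, let
\[
\Delta=V_\omega(z')-V_\omega(z),\qquad \Delta^*=f_*(\hat x+\xi,j')-f_*(\hat x,j),
\]
where $\hat x$ and $f_*$ are those of $x$. We must bound the mean of $|\Delta-\Delta^*|$ over $\omega$. Say that a threshold is \emph{crossed} if it lies in $(\min(x_i,x_i'),\max(x_i,x_i')]$ for some $i$.

\smallskip\noindent\emph{Step 1: no threshold is crossed.}
Then $x$ and $x'$ have the same sets $C_k$ and the same factors $s_k$. We keep these fixed and regard \eqref{eq:V} as a function of real coordinates.

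Let $i\in C_k$ with $k\ge1$, and let $f$ be one of $f_k,\dots,f_m,f_*$. Because $W_i$ is uniform on $[0,b_k]$, the derivative $\partial_if$ is $b_k^{-1}$ times the mean difference of two values of $u$, whose $i$th arguments are $y_i+b_k$ and $y_i$. Consequently:
\begin{equation}\label{eq:smooth}
\parbox{0.8\textwidth}{$|\partial_if|\le1$, and $\partial_if$ changes by at most $2r/b_k$ when the arguments of $u$ are displaced by a distance at most $r$.}
\end{equation}
We also have
\begin{equation}\label{eq:scale}
\max(1,1/s_{k'})\le b_k/M\qquad\text{for all }1\le k,k'\le m.
\end{equation}
For $k'\ge k$, this follows from $b_{k'}\le b_k$ and $\beta_{l_{k'}}\ge M$. For $k'<k$, it follows from $b_{k'}=M^{k-k'}b_k$ and $\beta_{l_{k'}}\ge M^{k-k'+1}$.

Let $\xi^0$ agree with $\xi$ on $C_0$ and vanish elsewhere. For $0\le t\le1$ put
\[
x^t=x+\xi^0+t(\xi-\xi^0),\qquad y^t=\hat x+\xi^0+t(\xi-\xi^0),
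\]
and let $\hat x^t$ be the rescaling of $x^t$. The small coordinates and the phase enter \eqref{eq:V} only through $f_*$. Changing them first therefore contributes equally to $\Delta$ and to $\Delta^*$, and
\begin{equation}\label{eq:integral}
\Delta-\Delta^*=\sum_{i\notin C_0}\xi_i\int_0^1\bigl\{\partial_iV_\omega(x^t,j')-\partial_if_*(y^t,j')\bigr\}\,dt .
\end{equation}
Fix $i\in C_k$, and let $I=C_0\cup C_{k+1}\cup\dots\cup C_m$ be the set of lower coordinates. Differentiating \eqref{eq:V} gives
\[
\partial_iV_\omega=\partial_if_k+\sum_{k'>k}\frac{s_{k'}}{s_k}(\partial_if_{k'}-\partial_if_{k'-1})+\frac1{s_k}(\partial_if_*-\partial_if_m).
\]
By \eqref{eq:smooth}, \eqref{eq:scale} and $s_kb_k=\beta_{l_k}$, we obtain
\begin{align}
|\partial_iV_\omega(x^t,j')-\partial_if_k(\hat x^t)|&\le(4|x^t_I|_1+2)/\beta_{l_k},\label{eq:e1}\\
|\partial_if_k(\hat x^t)-\partial_if_*(\hat x^t,j')|&\le(4|\hat x^t_I|_1+2)/b_k,\label{eq:e2}\\
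|\partial_if_*(\hat x^t,j')-\partial_if_*(y^t,j')|&\le2L/M.\label{eq:e3}
\end{align}
The set $I$ has at most $d-1$ elements, and each of these coordinates of $x^t$ is below $\beta_{l_k}$. So \eqref{eq:e1} gives $|\partial_iV_\omega|\le4d-1$, and \eqref{eq:integral} gives
\begin{equation}\label{eq:crude}
|\Delta-\Delta^*|\le4d|\xi|_1 .
\end{equation}

\smallskip\noindent\emph{Step 2: a better bound for most $\omega$.}
Call $\omega$ \emph{good} if no threshold lies in any of the intervals $(x_i,Gx_i]$. By \eqref{eq:prob}, $\omega$ fails to be good with probability at most $d/G$.

Suppose that $\omega$ is good and no threshold is crossed. Each coordinate of $x$ in $I$ is then below $\beta_{l_k}/G$. Each coordinate of $\hat x$ in $I$ is below $b_k/G$. Indeed, a coordinate in $C_{k'}$ with $k'>k$ is below $Mb_{k'}/G$, and a small one is below $\beta_1/G\le H/G$. Using \eqref{eq:scale}, we get
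\[
\frac{|x^t_I|_1}{\beta_{l_k}}\le\frac{d-1}{G}+\frac LM,\qquad
\frac{|\hat x^t_I|_1}{b_k}\le\frac{d-1}{G}+\frac LM .
\]
Since $M\ge G(L+1)$, the right sides of \eqref{eq:e1} and \eqref{eq:e2} are each at most $4d/G$, and that of \eqref{eq:e3} is at most $2/G$. Hence $|\Delta-\Delta^*|\le10d|\xi|_1/G$. Together with \eqref{eq:crude}, this shows that the values of $\omega$ without a crossing contribute at most $(10d+4d^2)|\xi|_1/G$ to the mean.

\smallskip\noindent\emph{Step 3: some threshold is crossed.}
Let $\beta=\beta_l$ be the largest crossed threshold, and let $Q=\{i:\min(x_i,x_i')\ge\beta\}$. Let $\bar x$ and $\bar x'$ be obtained from $x$ and $x'$ by setting the coordinates outside $Q$ to zero. Those coordinates were at most $\beta+L\le2\beta$.

Compare $V_\omega(z)$ with $V_\omega(\bar x,j_0)$ term by term in \eqref{eq:V}. The terms of rank above $l$ are identical, because they do not involve lower coordinates. Suppose that rank $l$ occurs in $x$, say as $l_k$. Then its term changes by at most $2|x_{C_k\setminus Q}|_1$, whether or not this rank still occurs in $\bar x$. The remaining terms vanish at $(\bar x,j_0)$, and at $z$ they are bounded by \eqref{eq:terms}. Therefore
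\[
|V_\omega(z)-V_\omega(\bar x,j_0)|\le4d\beta+1,
\]
and the same holds for $z'$ and $\bar x'$. No threshold is crossed between $\bar x$ and $\bar x'$, so the derivative bound of Step 1 gives $|V_\omega(\bar x',j_0)-V_\omega(\bar x,j_0)|\le4dL$. Also $|\Delta^*|\le L+1$. As $\beta\ge M\ge3(L+1)$, we conclude that $|\Delta-\Delta^*|\le10d\beta$.

Let $a=\min(x_i,x_i')$. If coordinate $i$ can cross a threshold, then $a+L\ge M$, and any threshold that it crosses is at most $2a$. By \eqref{eq:prob}, it crosses one with probability at most $|\xi_i|/(a\log M)$. Summing over $i$, we find that the mean of $\beta$ over the event of a crossing is at most $2|\xi|_1/G$. This event thus contributes at most $20d|\xi|_1/G$.

The total is at most $(30d+4d^2)|\xi|_1/G$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $z=(x,j)$ with $|x|_\infty\ge M^2$.
\begin{enumerate}
\item[(i)] If $Pu-u\le-\delta$ on $\bbA(H,2HM^d)$, then $PV(z)-V(z)\le-\delta+34d^2L/G$.
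\item[(ii)] If $u\ge0$ on $\bbA(H,2HM^d)$, then $V(z)\ge-5d|x|_\infty/G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\beta_1<M^2$, we have $m\ge1$ for every $\omega$. The small coordinates of $Y$ equal those of $x$ and are below $H$. The others lie in $[H,2HM^d]$. Every lattice point $y$ used in the interpolation at $Y$ therefore satisfies
\[
(y,j)\in\bbA(H,2HM^d),\qquad y\wedge L=x\wedge L .
\]
Interpolation commutes with integer translations. So $\EE[u(Y+\xi,j')-u(Y,j)]$ is an average of $u(y+\xi,j')-u(y,j)$ over such points $y$, with weights that do not depend on $(\xi,j')$. The law of the transition $(\xi,j')$ is the same from $(y,j)$ as from $z$. Averaging Lemma~\ref{lem:inc} over this law proves (i).

For (ii), the first term of \eqref{eq:V} is $s_1f_1(\hat x)\ge0$. By \eqref{eq:terms}, $V_\omega(z)\ge-1-2\sum_{i\notin C_1}x_i$. With probability at least $1-1/G$, no threshold lies in $(|x|_\infty/G,|x|_\infty]$, and then $x_i\le|x|_\infty/G$ for all $i\notin C_1$. Hence $V(z)\ge-1-4d|x|_\infty/G$, which implies (ii).
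\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose that $P$ has range $L$. Let $\eta\in(0,1]$, $G=\lceil120d^2L/\eta\rceil$ and $M=G^G$. For all integers $R\ge M^2$ and $N\ge2M^dR$,
\begin{equation}\label{eq:main}
|\delta(R,N)-\delta^*|\le\eta .
\end{equation}
Moreover, let $V$ be given by \eqref{eq:V}, with $H=R$ and with $u$ an optimal solution of \eqref{eq:LP}. Then
\begin{equation}\label{eq:v}
v(x,j)=\frac{V(x,j)+6d|x|_\infty/G}{1+40d^2/G}
\end{equation}
is 1-Lipschitz and vanishes at $o$, and at all states with $|x|_\infty\ge M^2$ it satisfies
\begin{equation}\label{eq:vdrift}
v\ge\frac{d}{2G}|x|_\infty,\qquad Pv\le v-\{\delta(R,N)-\eta\}.
\end{equation}
\end{theorem}

\begin{proof}
Consider first any $H\ge M^2$ and any 1-Lipschitz $u$ with $u(o)=0$ such that $u\ge0$ and $Pu-u\le-\delta$ on $\bbA(H,2HM^d)$. Necessarily $\delta\le L+1$. Define $v$ by \eqref{eq:V} and \eqref{eq:v}, and put $\theta=40d^2/G\le1/3$.

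Lemma~\ref{lem:inc}, applied to unit steps and to changes of phase, shows that $v$ is 1-Lipschitz. Let $|x|_\infty\ge M^2$. Lemma~\ref{lem:lower}(ii) gives $v\ge d|x|_\infty/(2G)$, and Lemma~\ref{lem:lower}(i) gives
\begin{equation}\label{eq:loss}
Pv-v\le\frac{-\delta+\theta L}{1+\theta}=-\delta+\frac{\theta(\delta+L)}{1+\theta}\le-\delta+3\theta L\le-\delta+\eta .
\end{equation}

Apply this to an optimal solution of \eqref{eq:LP}, with $H=R$. We obtain \eqref{eq:vdrift}, and hence $\delta^*\ge\delta(R,N)-\eta$.

For the opposite inequality we may assume that $\delta^*>0$. Let $v_0$ satisfy Definition~\ref{def:margin} with some $\delta>0$, and put $u=v_0-v_0(o)$. Choose $H\ge M^2$ so large that $u\ge0$ and $Pu-u\le-\delta$ whenever $|x|_\infty\ge H$. However large $H$ is, the resulting function $v$ is nonnegative and satisfies \eqref{eq:loss} for all $|x|_\infty\ge M^2$. Its restriction is thus feasible in \eqref{eq:LP} with the value $\delta-\eta$. Letting $\delta$ increase to $\delta^*$ gives $\delta(R,N)\ge\delta^*-\eta$.
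\end{proof}

\begin{remark}
With $R=M^2$ and $N=2M^{d+2}$, the program has $|\bbD|\exp\{O(d^2G\log G)\}$ variables, and it can be solved exactly when $P$ is rational. Thus, for any rational $\delta_0>0$, an algorithm with an explicit time bound either produces a drift function or certifies that a disturbance of effort less than $\delta_0$ destabilizes the chain. This is consistent with \cite{G02}, because the theorem does not decide whether $\delta^*$ is exactly zero.
\end{remark}

\section{Extension of the main result}\label{sec:ext}

We now allow unbounded jumps, and derive error bounds that need no drift function as input.

\begin{assumption}\label{as:approx}
For every rational $\eta>0$, we can compute a rational matrix $P_\eta$ of finite range such that $\dist(P,P_\eta)\le\eta$.
\end{assumption}

Such approximations are obtained by discarding large jumps, provided that their contribution to the mean can be bounded. This applies to reflected Markov additive processes in the orthant with finite mean increments. It also applies to GI/G/1-type chains with finite means, including the heavy-tailed ones of \cite{M16}. For a GI/G/1-type chain with an irreducible phase process and negative mean drift, $\delta^*>0$. To see this, use a small multiple of $x+g(j)$, where $g$ solves Poisson's equation for the phase process.

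Let $\bbF_n=\{(x,j):|x|_\infty\le n\}$. We truncate to $\bbF_n$ and redirect to $o$ all transitions that leave it. We use this augmentation because, without monotonicity, the last-column augmentation need not converge \cite[Example 1]{IGL}. If $o$ is accessible from every state, the truncated chain has a unique stationary distribution $\pi_n$. We write $\|\mu\|=\sum_z|\mu(z)|$.

\begin{theorem}\label{thm:error}
Under Assumption~\ref{as:approx}, the following statements hold.
\begin{enumerate}
\item[(i)] The margin $\delta^*$ can be computed to any prescribed accuracy. There is an algorithm that halts if and only if $\delta^*>0$. When it halts, it returns $\delta>0$, $R$, $c>0$ and a 1-Lipschitz function $v$ with $v(o)=0$ such that
\[
v\ge c|x|_\infty\quad\text{and}\quad Pv\le v-\delta\qquad\text{whenever }|x|_\infty\ge R .
\]
\item[(ii)] Suppose that $\delta^*>0$ and that $o$ is accessible from every state. Then $P$ has a unique stationary distribution $\pi$, and we can compute a constant $K$ such that, for all $n$,
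\begin{equation}\label{eq:bound}
\|\pi_n-\pi\|\le E_n:=\frac2\delta\sum_{z\in\bbF_n}\pi_n(z)\sum_{w\notin\bbF_n}P(z,w)\{\rho(w,o)+K\}.
\end{equation}
Moreover $E_n\to0$. Hence a single algorithm computes $\pi$, for every such chain, to any prescribed accuracy.
\item[(iii)] In the setting of (ii), suppose that $\sup_z\EE_z\rho(z,Z_1)^p<\infty$ for some $p>1$. Then $E_n=O(n^{1-p})$. If the jumps have a uniformly bounded exponential moment, then $E_n$ decays exponentially.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of (iii) shows that a power of $v$, after adding a constant to $v$, satisfies the subgeometric drift condition of \cite{Douc} with $\phi(t)$ proportional to $t^{1-1/p}$. Thus the kind of hypothesis assumed in \cite{M16} becomes an output. Once a drift function is available, the regenerative argument for \eqref{eq:bound} is of a known type \cite{IG,GZ}. The new point is that its constants can be computed.
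\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
(i) For $\eta=1,\frac12,\frac14,\dots$, solve \eqref{eq:LP} for $P_\eta$, with $R=M^2$ and $N=2M^{d+2}$ as in Theorem~\ref{thm:main}. By \eqref{eq:cont} and \eqref{eq:main}, the value is within $2\eta$ of $\delta^*$. Stop as soon as it exceeds $2\eta$. This happens if and only if $\delta^*>0$. The function \eqref{eq:v} is 1-Lipschitz, so its drifts under $P$ and under $P_\eta$ differ by at most $\eta$. We may therefore take $\delta=\delta(R,N)-2\eta$.

(ii) Let $\tau=\inf\{t\ge1:Z_t=o\}$ and $F=\{(x,j):|x|_\infty<R\}$. The entries of $P$ can be approximated to any accuracy. A finite search therefore finds $t_*$ and $p_*>0$ such that $\PP_z(\tau\le t_*)\ge p_*$ for all $z\in F$. From any initial state, the expected number of visits to $F$ before $\tau$ is then at most $t_*/p_*$.

Let $B'\ge B$ be a computed upper bound. Everywhere we have $-dR-1\le v\le\rho(\cdot,o)$ and $Pv-v\le-\delta+(B'+\delta)1_F$. Stopping at $\tau$ gives
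\[
\EE_z\tau\le h(z):=\frac{\rho(z,o)+K}{\delta},\qquad K=dR+1+(B'+\delta)\frac{t_*}{p_*}.
\]
In particular, $\pi$ exists and is unique.

Let $T_n$ be the exit time from $\bbF_n$. Let $\nu$ and $\nu_n$ be the expected occupation measures of the chain started at $o$, before the times $\tau$ and $\tau\wedge T_n$ respectively. Then $\pi=\nu/\|\nu\|$, $\pi_n=\nu_n/\|\nu_n\|$ and $\nu_n\le\nu$. By the strong Markov property,
\[
\|\pi_n-\pi\|\le\frac{2\|\nu-\nu_n\|}{\|\nu\|}
=\frac{2\EE_o[\EE_{Z_{T_n}}\tau;\,T_n<\tau]}{\|\nu\|}
\le\frac{2\EE_o[h(Z_{T_n});\,T_n<\tau]}{\|\nu_n\|}=E_n .
\]
A path from $w$ to $o$ has length at least $\rho(w,o)$, so $\rho(w,o)\le B\,\EE_w\tau$. Hence $h(w)\le\delta^{-1}(1+K)B\,\EE_w\tau$ for $w\ne o$. It follows that $E_n$ is at most a constant multiple of $\|\nu-\nu_n\|$, which tends to zero by monotone convergence.

Finally, the inner sum in \eqref{eq:bound} is the mean of a 1-Lipschitz function minus a finite sum. So $\pi_n$ and $E_n$ can both be computed to any accuracy under Assumption~\ref{as:approx}, and we increase $n$ until $E_n$ is small enough.

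(iii) Put $\tilde v=v+dR+2\ge1$. The increments of $\tilde v$ have uniformly bounded $p$th moments. By Taylor's formula,
\[
P\tilde v^p-\tilde v^p=p\tilde v^{p-1}(P\tilde v-\tilde v)+O\bigl(1+\tilde v^{p-2}\bigr).
\]
Thus, for some finite set $F'$ and some constant $b$,
\[
P\tilde v^p\le\tilde v^p-\tfrac12p\delta\,\tilde v^{p-1}+b1_{F'} .
\]
Stopping at $\tau\wedge T_n$ gives $\EE_o[\tilde v(Z_{T_n})^p;\,T_n<\tau]\le\tilde v(o)^p+b\,\EE_o\tau$. For $n\ge R$ we have $\tilde v(Z_{T_n})\ge cn$, and $h$ is at most a constant multiple of $\tilde v$. Hence $E_n=O(n^{1-p})$. Under an exponential moment, the same argument applies to $e^{av}$ for small $a>0$, since $Pe^{av}\le e^{av}$ outside $F$.
\end{proof}

The next result shows that some condition beyond positive recurrence is needed in (ii). It uses the encoding of counter machines by random walks from \cite{G02,G07}.

\begin{theorem}\label{thm:no}
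No algorithm approximates $\pi(o)$ within $1/10$ for all rational matrices of range $5$, with $d=5$, for which $o$ is positive recurrent and accessible from every state.
\end{theorem}

\begin{proof}
It is undecidable whether a two-counter machine halts when started with empty counters \cite{Minsky}. Given a machine, define a chain with three stages, recorded in the phase. The state $o$ represents the initial configuration, and has a phase that is not otherwise used.

In stage 1, each step leads to stage 3 with probability $1/2$. Otherwise the chain executes one instruction on $(x_1,x_2)$ and adds one to $x_3$. If the machine halts, the chain enters stage 2. There it computes $2^{x_3}$ by repeated doubling with the counters $x_4$ and $x_5$. This program terminates from any contents of the counters, and we slow it down so that it lasts at least $100\cdot2^{x_3}$ steps. The chain then enters stage 3. In stage 3, each step lowers all positive coordinates by one, and the chain moves to $o$ once they are all zero.

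The state $o$ is accessible from every state. If the machine never halts, the number $S$ of instructions executed in a cycle has mean one, and $\tau\le2S+2$. So $\pi(o)\ge1/4$. If it halts after $t$ instructions, then $\tau$ is bounded and $\EE_o\tau\ge2^{-t}\cdot100\cdot2^t$. So $\pi(o)\le1/100$. An approximation within $1/10$ would distinguish the two cases.
\end{proof}

\section{Applications to queueing networks}\label{sec:app}

We show that the algorithms above halt on the systems covered by two principal methods for proving stability. The algorithms do not need to be told which method applies. In this section $P$ has range $L$.

\subsection{Networks with a stable fluid model}

Fix any function $g:\bbD\to\bbR^d$, for example zero. Let $\mu(z)\in\bbR^d$ be the mean one-step increment of $x+g(j)$ from $z$. For $x\in\bbR_+^d$, let
\[
\mathcal K(x)=\operatorname{conv}\{\mu(y,j):\ (y,j)\in\bbF,\ y_i\ge L\text{ whenever }x_i>0\}.
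\]
This set is a polytope. A \emph{fluid path} is a Lipschitz path in $\bbR_+^d$ with $\dot x(t)\in\mathcal K(x(t))$ for almost every $t$.

\begin{proposition}\label{prop:fluid}
Suppose that, for some $T$, every fluid path on $[0,T]$ with $|x(0)|_1=1$ satisfies $x(T)=0$. Then $\delta^*>0$.
\end{proposition}

\begin{proof}
Consider any disturbance, restarted at a state $Z_0=(x,j)$. Put $n=\lceil T|x|_1\rceil$ and $S=c_1+\dots+c_n$. For $s\le n$,
\[
X_s=x+\sum_{r<s}\mu(Z_r)+\mathcal M_s+O(1+S),
\]
where $\mathcal M$ is a martingale with bounded increments.

There are $\theta>0$ and $R$ with the following property: if $|x|_1\ge R$, $S\le\theta|x|_1$ and $\max_{s\le n}|\mathcal M_s|_1\le\theta|x|_1$, then $|X_n|_1\le|x|_1/4$. If not, take counterexamples with $\theta\to0$ and $R\to\infty$, and divide time and space by $|x|_1$. A subsequence converges uniformly to a Lipschitz path with $|x(0)|_1=1$ and $|x(T)|_1\ge1/4$. If $x_i(t)>0$, then the $i$th coordinates of the approximating paths are at least $L$ near the rescaled time $t$. The difference quotients of the limit near $t$ therefore lie in $\mathcal K(x(t))$. So the limit is a fluid path, which contradicts the hypothesis.

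In all cases $|X_n|_1\le|x|_1+Ln+S$. On $\{S>\theta|x|_1\}$, this is at most a constant multiple of $S$. By Doob's inequality, the probability that the martingale exceeds $\theta|x|_1$ tends to zero as $|x|_1\to\infty$. After enlarging $R$, we obtain a constant $C$ such that
\begin{equation}\label{eq:contract}
\EE|X_n|_1\le\tfrac12|x|_1+C\,\EE S\qquad\text{if }|x|_1\ge R .
\end{equation}

Now take a destabilizing disturbance of finite effort, and a deterministic time $t_0$ from which on $|X_t|_1\ge R$. Fix $t>t_0$, and switch the disturbance off from time $t$ onward. Define $t_{k+1}=t_k+\lceil T|X_{t_k}|_1\rceil$. Summing \eqref{eq:contract} over the $k$ with $t_k<t$ gives
\[
\frac{t-t_0}{2(T+1)}\le\frac12\,\EE\sum_{k:\,t_k<t}|X_{t_k}|_1\le\EE|X_{t_0}|_1+C\sum_{s<t}\EE c_s .
\]
The effort is thus at least $1/\{2C(T+1)\}$, and Proposition~\ref{prop:effort} completes the proof.
\end{proof}

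As an example, take a uniformized multiclass network with Poisson arrivals, exponential services and preemptive static priorities. It has range $2$. If class $i$ is nonempty, then in every state contributing to $\mathcal K(x)$ its station works on class $i$ or on a class of higher priority. Hence every fluid path solves the fluid model of \cite{Dai}. Theorem~\ref{thm:error} therefore applies to every such network whose fluid model is stable.

\subsection{Block-monotone chains}

Call $P$ \emph{block monotone} if, whenever $x\le y$ coordinatewise, the transitions from $(x,j)$ and $(y,j)$ can be coupled so that the new phases agree and the new levels are in the same order. For $d=1$ this is the notion used in \cite{M15,M16}.

Say that a matrix $P'$ with bounded jumps \emph{strictly dominates} $P$ if, for some $\varepsilon>0$, the transitions of $P$ and $P'$ from each state can be coupled so that the new phases agree, $X_1'\ge X_1$, and each coordinate of $X_1'-X_1$ has mean at least $\varepsilon$.

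For $S\subset\{1,\dots,d\}$, let $P^S$ be the chain on $\bbZ_+^S\times\bbD$ obtained by treating the coordinates outside $S$ as permanently at least $L$. The recursion over these saturated chains in the next proof follows Szpankowski \cite{Szp} and Borst et al.\ \cite{BJL}. We use it to obtain a positive margin.

\begin{proposition}\label{prop:mono}
Suppose that $P$ is block monotone and that every $P^S$ is irreducible. Then $\delta^*>0$ if and only if $P$ is strictly dominated by an irreducible recurrent chain.
\end{proposition}

\begin{proof}
Suppose that $\delta^*>0$. After each step, add one to each coordinate independently with probability $\varepsilon<\min(1,\delta^*/d)$. The new chain is irreducible and strictly dominates $P$. It is recurrent by \eqref{eq:cont}.

Conversely, let $P'$ be irreducible and recurrent, and let it strictly dominate $P$. Call $S$ \emph{confined} if, for every $\theta>0$, there are $R\ge1$ and a function $\Phi$ on $\bbF$ such that $\Phi-\sum_{i\in S}w_ix_i$ is bounded for some $w_i>0$, and
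\begin{equation}\label{eq:confined}
P\Phi-\Phi\le\theta-1(|x_S|_\infty\ge R).
\end{equation}
The empty set is confined, with $\Phi=0$. If the full set is confined, then $\delta^*>0$: take $\theta=1/2$ and note that $\Phi$ is Lipschitz. So it suffices to enlarge any confined proper subset $S$.

If the coordinates outside $S$ start at or above $LT$, then $(X_S,J)$ evolves according to $P^S$ for $T$ steps. Summing \eqref{eq:confined} with $\theta=1/2$ shows that $P^S$ spends a positive fraction of its time in a finite set. It is therefore positive recurrent. For $i\notin S$, let $\sigma_i$ be the mean increment of coordinate $i$ under its stationary distribution.

We claim that some $\sigma_i$ is negative. Suppose not. Run $P'$ together with a second process started at the same state. At each step, the second process makes a $P$-transition, monotonically coupled with the $P$-transition from the state of the first process. It then receives the surplus $X_1'-X_1$ of the first process, but only in the coordinates outside $S$. The second process stays below the first. While its coordinates outside $S$ are at least $L$, its part $(X_S,J)$ follows $P^S$. By the ergodic theorem and Azuma's inequality, these coordinates then grow at rates at least $\sigma_i+\varepsilon>0$. If they start high enough, then with positive probability they never fall below $L$ and tend to infinity. This contradicts the recurrence of $P'$.

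Fix $i\notin S$ with $\sigma_i<0$, and put $\sigma=|\sigma_i|/2$. Given $\theta$, take $R$ and $\Phi$ as in \eqref{eq:confined}. Choose $T$ such that, under $P^S$, the mean $T$-step increment of coordinate $i$ is at most $-\sigma T$ from each of the states $((R,\dots,R),j)$. For the original chain started at $(x,j)$, let $\Delta$ be the $T$-step increment of coordinate $i$. Monotonicity gives
\[
\EE\Delta\le-\sigma T\qquad\text{if }|x_S|_\infty<R\text{ and }x_i\ge LT .
\]
Let $R'=LT+\lceil L^2T/\theta\rceil$. Let $\psi$ vanish on $[0,LT]$, and let its derivative rise linearly from $0$ to $1$ on $[LT,R']$ and equal $1$ afterward. Since $|\Delta|\le LT$, we have $\psi(x_i+\Delta)-\psi(x_i)\le\psi'(x_i)\Delta+\theta T$.

Regard $\psi(x_i)$ as a function on $\bbF$, and put $\Psi=T^{-1}\sum_{t<T}P^t\psi$. Then $\Psi-x_i$ is bounded, and
\[
P\Psi-\Psi=\frac{P^T\psi-\psi}{T}\le\theta-\sigma1(x_i\ge R')+(L+\sigma)1(|x_S|_\infty\ge R).
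\]
The function $\{\Psi+(L+2\sigma)\Phi\}/\sigma$ therefore satisfies \eqref{eq:confined} for $S\cup\{i\}$, with radius $\max(R,R')$ and with $\theta(1+L+2\sigma)/\sigma$ in place of $\theta$. Since $\sigma$ does not depend on $\theta$, the set $S\cup\{i\}$ is confined.
\end{proof}

An example is buffered slotted ALOHA with $d$ users and independent Bernoulli arrivals, where all arrival and transmission probabilities lie in $(0,1)$ \cite{Szp}. Using the same arrivals and transmission attempts in two copies shows that the chain is monotone. Raising all the arrival rates gives a strictly dominating chain. So at every interior point of the stability region, and for any number of users, our algorithm proves stability and computes the stationary distribution with an error bound.

\section{Concluding remarks}\label{sec:end}

We have shown that, for multidimensional block-structured chains, the drift condition in truncation error bounds can be computed and need not be assumed. A positive stability margin suffices, and positive recurrence alone does not.

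The result is one of computability with explicit bounds, and the linear program of Theorem~\ref{thm:main} is far too large for practical use. Its size is exponential in $1/\eta$, because the thresholds must be far apart on a logarithmic scale. We do not know whether a size polynomial in $1/\eta$ suffices for fixed $d$ and $L$. Positive recurrent chains with zero margin, such as the ergodic walks with zero interior drift \cite{FMM}, are outside the scope of Theorem~\ref{thm:error}(ii). So are policies that compare two unbounded queue lengths, such as joining the shortest queue. It would be interesting to extend the construction of Section~\ref{sec:main} to chains that are homogeneous on the cells of a general arrangement of hyperplanes.

\end{document}
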